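\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}

\title[Degenerations with a fixed point]{Finite abelian groups acting on rationally connected varieties: degenerations with a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loginov asked whether a finite abelian group with invariant factors $d_1,\dots,d_s$ that acts faithfully on a rationally connected variety $X$ satisfies $\sum(1-1/d_i)\le\dim X$. We prove this, for all finite abelian groups and in all dimensions, when $X$ degenerates equivariantly inside a smooth total space to a variety with a fixed isolated singular point. This covers general ample complete intersections in an arbitrary variety with a smooth fixed point. Among the klt Fano complete intersections of this kind, only the Fermat ones attain equality. The question without the degeneration hypothesis is not settled here.
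\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties are complex. We study which finite abelian groups act faithfully on a rationally connected variety of a given dimension. This problem contains the classification of finite abelian subgroups of the Cremona groups in dimensions one and two, and it is the first step towards that classification in higher dimensions.

For surfaces the answer is due to Blanc \cite{Bl07}. The case of threefolds was begun in \cite{Lo24}. It was continued in \cite{LPZ25}, where four exceptional groups of K3 type were singled out, and completed in \cite{Lo26}. The result is expressed by one invariant. For
\[
G=\Z/d_1\times\dots\times\Z/d_s,\qquad 1<d_1\mid\dots\mid d_s,
\]
the \emph{complexity} of $G$ is
\[
c(G)=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr).
\]

\begin{thm}[{\cite[Theorem 1.2]{Lo26}}]
Let $1\le n\le3$. A finite abelian group $G$ acts faithfully on a rationally connected variety of dimension $n$ if and only if $c(G)\le n$.
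\end{thm}

\begin{question}[{\cite[Question 1.8]{Lo26}}]\label{question}
Does $c(G)\le\dim X$ hold whenever a finite abelian group $G$ acts faithfully on a rationally connected variety $X$?
\end{question}

The proof for threefolds relies on the classification of terminal singularities and of groups acting on K3 surfaces. In arbitrary dimension, the answer is positive for projective linear actions and for klt Fano varieties with $X/G\simeq\PP^n$, see \cite[Propositions 1.7 and 1.9]{Lo26}. It is also positive for elementary $p$-groups, by the bound $\operatorname{rk}G\le pn/(p-1)$ of Koll\'ar and Zhuang for abelian $p$-groups \cite[Corollary 11]{KZ24}. That bound treats one prime at a time. For $G=(\Z/30)^{n+1}$ it gives $n\ge4$, whereas Question~\ref{question} predicts $n\ge29$.

We obtain the predicted bound for every $G$ and every $n$, under the following geometric hypothesis.

\begin{defin}\label{def-pointed}
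A \emph{pointed degeneration} of a $G$-variety $X$ consists of a surjective morphism $f\colon W\to B$ of smooth projective varieties, an action of $G$ on $W$ preserving each fiber, and a $G$-fixed point $w\in W$, such that
\begin{enumerate}
\item $X$ is $G$-birational to a fiber along which $f$ is smooth;
\item in some neighborhood of $w$, the morphism $f$ is smooth at all points of $f^{-1}(f(w))$ other than $w$.
\end{enumerate}
\end{defin}

No positivity is required of $W$, and nothing is assumed about the special fiber away from $w$. The variety $X$ itself need not have a fixed point. We write $p_g(X)$ for the geometric genus of a resolution of $X$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $G$ be a finite abelian group, and let $n\ge1$. The following are equivalent:
\begin{enumerate}
\item $c(G)\le n$;
\item $G$ acts faithfully on a rationally connected variety of dimension $n$ that has a pointed degeneration;
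\item $G$ acts faithfully on a variety $X$ of dimension $n$ with $p_g(X)=0$ that has a pointed degeneration.
\end{enumerate}
\end{thm}

Zero loci of sections of sufficiently positive vector bundles have pointed degenerations, see Proposition~\ref{prop-zero-loci}. The basic example is the following one, cf. \cite[Proposition 1.7]{Lo26}.

\begin{example}\label{ex-fermat}
Assume that $s>n$, and put $d_0=d_s$. The \emph{Fermat complete intersection} of type $(G,n)$ is given in $\PP(1,d_s/d_1,\dots,d_s/d_s)$ by the equations
\[
\sum_{i=0}^s\lambda_{ij}x_i^{d_i}=0,\qquad 1\le j\le s-n,
\]
with general coefficients. The group $G$ acts diagonally on $x_1,\dots,x_s$. For $n=c(G)=3$ one gets the six threefolds $X_4$, $X_6$, $X_6'$, $X_8$, $X_{2,2,2}$, $X_{4,4}$ from the introduction of \cite{LPZ25}.
\end{example}

For complete intersections we also describe the case of equality. The ambient variety is arbitrary, apart from the existence of a smooth fixed point.

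\begin{thm}\label{thm-ci}
Let a finite abelian group $G$ act faithfully on a normal projective variety $V$ of dimension $n+r$, where $n,r\ge1$, and assume that $G$ fixes a smooth point. Let $L_1,\dots,L_r$ be ample globally generated line bundles on $V/G$. Let $X\subset V$ be the preimage of the intersection of general members of $|L_1|,\dots,|L_r|$. Assume that $p_g(X)=0$. Then the following holds.
\begin{enumerate}
\item We have $c(G)\le n$.
\item If $c(G)=n$, then $V/G\simeq\PP^{n+r}$ and $L_j\simeq\OO(1)$ for all $j$. In particular, $X/G\simeq\PP^n$.
\item If $c(G)=n$, and $X$ is either Fano or rationally connected with canonical singularities, then $X$ is isomorphic to a Fermat complete intersection of type $(G,n)$. The isomorphism is equivariant up to an automorphism of $G$.
\end{enumerate}
\end{thm}

For hypersurfaces in varieties with a torus action, no assumption on invariant linear systems is needed.

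\begin{corollary}\label{cor-torus}
Let an algebraic torus $T$ act on a smooth projective variety $V$ of dimension at least two, and let $G\subset T$ be a finite subgroup. Let $X\subset V$ be any smooth ample $G$-invariant divisor on which $G$ acts faithfully. If $p_g(X)=0$, then $c(G)\le\dim X$.
\end{corollary}

These results fall short of a full answer to Question~\ref{question}, since we do not show that an arbitrary action can be reduced to one with a pointed degeneration. Without such a degeneration, even the vanishing of all holomorphic forms does not imply the bound. This follows from the recent work \cite{GGWZ26} on the Davenport constant.

\begin{proposition}\label{prop-no-forms}
There is a smooth projective variety $X$ with $H^0(X,\Omega^i_X)=0$ for all $i>0$ that has a faithful action of a group $G=(\Z/m)^s$ with $c(G)>\dim X$.
\end{proposition}

\subsection*{Sketch of proof of Theorem \ref{thm-main}}
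The characters of $G$ on the cotangent space at $w$ filter the character group with cyclic quotients, of orders $e_1,\dots,e_N$, where $N=\dim W$. Give the local coordinates the weights $1/e_i$. Then every invariant function vanishing at $w$ has order at least one, while the log discrepancy is at most $N-c(G)$. This step handles all primes at once.

If $c(G)>n$, it follows that the pullback of a suitable klt boundary on $B$ has an isolated non-klt point at $w$. Koll\'ar's torsion-freeness theorem then produces a nonzero canonical form on the general fiber. The principle that a sufficiently bad isolated singularity contributes holomorphic forms to its smoothings is classical, and it goes back at least to the mixed Hodge structure on vanishing cohomology \cite{St77}. What we add is the sharp estimate in terms of $c(G)$ and the analysis of equality.

\subsection*{Structure of the paper}
Section~\ref{sec-prelim} contains the results that we quote. In Section~\ref{sec-local} we study invariant functions at a fixed point. Section~\ref{sec-degenerations} deals with pointed degenerations and zero loci. In Section~\ref{sec-equality} we treat the case $c(G)=n$. The statements of the introduction are proved in Section~\ref{sec-proofs}.

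\section{Preliminaries}\label{sec-prelim}
Varieties are projective unless they are germs or tori. For singularities of pairs and multiplier ideals we follow \cite{KM98} and \cite{La04}.

\subsection{Group actions}
We use the standard fact that a finite group acting faithfully on an irreducible variety acts faithfully on the tangent space at any fixed point.

\begin{lem}[{\cite[Lemma 3.1]{Lo26}}]\label{lem-subadditive}
For an exact sequence $0\to G'\to G\to G''\to0$ of finite abelian groups, one has $c(G)\le c(G')+c(G'')$.
\end{lem}

\subsection{Multiplier ideals}
Let $D$ be an effective $\Q$-divisor on a smooth variety $W$, and let $\JJ(D)$ be its multiplier ideal. This ideal is trivial at every point where $D$ has multiplicity less than one \cite[Proposition 9.5.13]{La04}.

Let $x_1,\dots,x_N$ be local parameters at a point $w$. Let $v$ be the monomial valuation with positive rational weights $v(x_i)$, and put $A(v)=\sum v(x_i)$. The discrepancy formula for the corresponding weighted blow-up gives
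\begin{equation}\label{eq-nonklt}
v(D)\ge A(v)\quad\Longrightarrow\quad \JJ(D)_w\ne\OO_{W,w}.
\end{equation}

\begin{thm}[{Nadel, \cite[Theorem 9.4.8]{La04}}]\label{thm-nadel}
If $L$ is a Cartier divisor on $W$ such that $L-D$ is nef and big, then $H^i(W,\OO_W(K_W+L)\otimes\JJ(D))=0$ for $i>0$.
\end{thm}

\begin{thm}[{Koll\'ar, \cite[Corollary 10.15]{Ko95}}]\label{thm-kollar}
Let $g\colon U\to B$ be a surjective morphism of projective varieties, with $U$ smooth. Let $M$ be a Cartier divisor with $M\equiv g^*P+\Theta$, where $P$ is a $\Q$-Cartier $\Q$-divisor on $B$, and $\Theta$ is an effective $\Q$-divisor such that $(U,\Theta)$ is klt. Then the sheaves $R^ig_*\OO_U(K_U+M)$ are torsion-free for all $i\ge0$.
\end{thm}

\begin{corollary}\label{cor-torsion-free}
Let $f\colon W\to B$ be a surjective morphism of smooth projective varieties, and let $\Delta$ be an effective $\Q$-divisor on $B$. Then the sheaves $R^if_*(\omega_W\otimes\JJ(f^*\Delta))$ are torsion-free.
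\end{corollary}
\begin{proof}
Take a log resolution $\mu\colon U\to W$ of $f^*\Delta$, and put $g=f\circ\mu$. Apply Theorem~\ref{thm-kollar} to
\[
M=-\lfloor g^*\Delta\rfloor=-g^*\Delta+\{g^*\Delta\}.
\]
We have $\mu_*\OO_U(K_U+M)=\omega_W\otimes\JJ(f^*\Delta)$, and the higher direct images under $\mu$ vanish by \cite[Theorem 9.4.1]{La04}.
\end{proof}

\section{Group action at a fixed point}\label{sec-local}
Let a finite abelian group $G$ act faithfully on a variety of dimension $N$ and fix a smooth point $w$. Choose semi-invariant local parameters $x_1,\dots,x_N$ at $w$, with characters $\chi_1,\dots,\chi_N$. These generate the character group $G^\vee$, which we write additively. Put
\[
\Lambda_0=0,\qquad \Lambda_i=\langle\chi_1,\dots,\chi_i\rangle,\qquad e_i=[\Lambda_i:\Lambda_{i-1}].
\]
Then $e_1\cdots e_N=|G|$.

We call a monomial valuation $v$ in these parameters \emph{admissible} if its weights are positive rational numbers and $v(h)\ge1$ for every $G$-invariant germ $h$ vanishing at $w$. Let $v_0$ be the monomial valuation with $v_0(x_i)=1/e_i$.

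\begin{lem}\label{lem-admissible}
The valuation $v_0$ is admissible, and $A(v_0)\le N-c(G)$. An invariant monomial of weight exactly one is of the form $x_k^{e_k}$.
\end{lem}
\begin{proof}
The group $G^\vee\simeq G$ is filtered with cyclic quotients of orders $e_i$. By Lemma~\ref{lem-subadditive},
\[
c(G)\le\sum_{i=1}^N\Bigl(1-\frac1{e_i}\Bigr)=N-A(v_0).
\]

The power series of an invariant germ involves only invariant monomials. Let $x_1^{a_1}\cdots x_k^{a_k}$ be such a monomial, with $a_k>0$. Then $a_k\chi_k\in\Lambda_{k-1}$, so $e_k$ divides $a_k$. Hence the weight of the monomial is at least $a_k/e_k\ge1$. Equality forces $a_k=e_k$ and $a_1=\dots=a_{k-1}=0$.
\end{proof}

\begin{lem}\label{lem-reflection}
Assume that $A(v)\ge N-c(G)$ for every admissible $v$. Then
\[
G=\mu_{e_1}\times\dots\times\mu_{e_N},
\]
where the $i$-th factor multiplies $x_i$ by roots of unity and fixes the other parameters. Moreover, the numbers $e_i>1$ are the invariant factors of $G$, up to order.
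\end{lem}
\begin{proof}
By Lemma~\ref{lem-admissible} we have $A(v_0)=N-c(G)$. Suppose that $x_i^{e_i}$ is not invariant. Then every invariant monomial involving $x_i$ has weight greater than one. All weights lie in $\frac1{|G|}\Z$, so such a monomial has weight at least $1+1/|G|$. Multiply the weight of $x_i$ by $|G|/(|G|+1)$ and keep the other weights. The resulting valuation $v$ is admissible and $A(v)<A(v_0)$, a contradiction.

Thus all the $x_i^{e_i}$ are invariant, so $G\subset\prod\mu_{e_i}$. The two groups have the same order, and hence they coincide.

Suppose that neither of $a=e_i$ and $b=e_j$ divides the other. Put $g=\gcd(a,b)$ and $l=\operatorname{lcm}(a,b)$. Then $\mu_a\times\mu_b\simeq\mu_g\times\mu_l$, and
\[
\frac1g+\frac1l-\frac1a-\frac1b=\frac1g\Bigl(1-\frac ga\Bigr)\Bigl(1-\frac gb\Bigr)>0.
\]
Lemma~\ref{lem-subadditive} gives $c(G)<\sum(1-1/e_k)=N-A(v_0)$, again a contradiction. So the $e_i$ are totally ordered by divisibility.
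\end{proof}

\section{Pointed degenerations}\label{sec-degenerations}

\begin{proposition}\label{prop-degeneration}
Let a finite abelian group $G$ act faithfully on a variety $X$ of dimension $n$ that has a pointed degeneration. If $c(G)>n$, then $p_g(X)>0$.
\end{proposition}
\begin{proof}
We use the notation of Definition~\ref{def-pointed}. Put $b=f(w)$ and $r=\dim B$, so that $\dim W=n+r$. The action on $W$ is faithful. Let $v_0$ be the valuation at $w$ from Section~\ref{sec-local}, and put $\tau=A(v_0)$. By Lemma~\ref{lem-admissible},
\[
0<\tau\le n+r-c(G)<r.
\]
Choose an integer $k>r$ and general hyperplane sections $H_1,\dots,H_k$ of $B$ through $b$. Put
\[
\Delta=\frac\tau k(H_1+\dots+H_k),\qquad \JJ=\JJ(f^*\Delta).
\]

We claim that $\OO_W/\JJ$ is supported in $f^{-1}(b)$, and that $w$ is an isolated point of its support.
\begin{itemize}
\item Outside $f^{-1}(b)$, the divisor $f^*\Delta$ has simple normal crossings by Bertini's theorem, and its coefficients are less than one. So $\JJ$ is trivial there.
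\item The blow-up of $b$ is a log resolution of $(B,\Delta)$, and the divisor over $b$ has log discrepancy $r-\tau>0$. So $(B,\Delta)$ is klt, and $\JJ$ is trivial wherever $f$ is smooth.
\item The local equation of $f^*H_i$ is invariant and vanishes at $w$. So $v_0(f^*\Delta)\ge\tau=A(v_0)$, and $\JJ$ is nontrivial at $w$ by \eqref{eq-nonklt}.
\end{itemize}
Together with condition (2) of Definition~\ref{def-pointed}, this proves the claim.

It follows that $\mathcal Q=f_*(\omega_W\otimes\OO_W/\JJ)$ is a nonzero sheaf supported at $b$. Consider the exact sequence
\[
f_*\omega_W\longrightarrow\mathcal Q\longrightarrow R^1f_*(\omega_W\otimes\JJ).
\]
The last sheaf is torsion-free by Corollary~\ref{cor-torsion-free}. Since $r\ge1$, the second map is zero, and so $f_*\omega_W\ne0$. This sheaf is torsion-free as well, hence it has positive rank. Its rank is the geometric genus of a smooth fiber of $f$, which is $p_g(X)$.
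\end{proof}

\begin{proposition}\label{prop-zero-loci}
Let $G$ act faithfully on a normal variety $V$ and fix a smooth point $w$. Let $\pi\colon V\to Y=V/G$ be the quotient map, and put $y=\pi(w)$. Let $E$ be a globally generated vector bundle on $Y$ of rank $r$, where $1\le r<\dim V$. Assume that the sections vanishing at $y$ generate $E$ on a punctured neighborhood of $y$.

Let $X\subset V$ be the zero locus of the pullback of a general section of $E$. If $X$ is irreducible, then $G$ acts faithfully on $X$, and $X$ has a pointed degeneration.
\end{proposition}
\begin{proof}
Take an equivariant resolution $\widetilde V\to V$ that is an isomorphism near $w$, and let $\rho\colon\widetilde V\to Y$ be the induced map. Let $B$ be the projective space of lines in $H^0(Y,E)$, and put
\[
W=\{(z,[\sigma])\in\widetilde V\times B\mid(\rho^*\sigma)(z)=0\}.
\]
Since $E$ is globally generated, $W$ is a projective bundle over $\widetilde V$, so it is smooth. The group $G$ acts faithfully on $W$ and preserves the fibers of the projection $f\colon W\to B$. This projection is smooth at $(z,[\sigma])$ if and only if $\rho^*\sigma$ vanishes transversally at $z$.

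Let $\sigma_0$ be general among the sections vanishing at $y$. The point $(w,[\sigma_0])$ is fixed by $G$. By Bertini's theorem, $\rho^*\sigma_0$ vanishes transversally on a punctured neighborhood of $w$. Its zero locus has positive dimension at $w$, so $f$ is smooth at some point and is therefore surjective.

A general fiber of $f$ is smooth. None of its components lies in the exceptional locus of $\widetilde V\to V$ or in the fixed locus of a nontrivial element of $G$. So it is a resolution of $X$ on which $G$ acts faithfully.
\end{proof}

\begin{corollary}\label{cor-ci}
Let $V$, $L_j$ and $X$ be as in Theorem~\ref{thm-ci}, without the assumption on $p_g(X)$. Then $X$ is normal and irreducible, the action of $G$ on it is faithful, and it has a pointed degeneration.
\end{corollary}
\begin{proof}
Each $|L_j|$ defines a finite morphism. Hence $X$ is normal and irreducible by Bertini's theorems, and the sections of $L_j$ vanishing at $y$ have finitely many common zeros. Apply Proposition~\ref{prop-zero-loci} to $E=\bigoplus L_j$.
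\end{proof}

\section{Case $c(G)=n$}\label{sec-equality}
In this section we work in the setting of Theorem~\ref{thm-ci} and assume that $c(G)=n$. Put $N=n+r$. We keep the notation $w$, $y$, $Y$, $\pi$, $\widetilde V$, $\rho$ of Proposition~\ref{prop-zero-loci} and its proof, and we put $L=\rho^*(L_1+\dots+L_r)$.

A nonzero section of $K_{\widetilde V}+L$ would restrict to a nonzero canonical form on a general complete intersection. Since $p_g(X)=0$, we get
\begin{equation}\label{eq-no-sections}
H^0(\widetilde V,K_{\widetilde V}+L)=0.
\end{equation}

\begin{lem}\label{lem-extremal}
Every admissible valuation $v$ at $w$ satisfies $A(v)\ge r$. If $A(v)=r$, then $v(\rho^*F)\le1$ for every $j$ and every effective $\Q$-divisor $F\sim_\Q L_j$.
\end{lem}
\begin{proof}
Fix $k\ge2N$. For each $i$, let $M_i$ be $1/k$ times the sum of the pullbacks to $\widetilde V$ of $k$ general members of $|L_i|$ through $y$. Then $v(M_i)\ge1$. On a punctured neighborhood of $w$, the support of $\sum M_i$ has simple normal crossings, so $\sum M_i$ has multiplicity at most $N/k\le1/2$ at every point there.

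If $A(v)<r$, put $M=\sum M_i$. If $A(v)=r$ and $v(\rho^*F)>1$ for some $F\sim_\Q L_j$, put
\[
M=\sum_{i\ne j}M_i+(1-\varepsilon)M_j+\varepsilon\rho^*F
\]
with a small rational $\varepsilon>0$. In both cases $M\sim_\Q L$ and $v(M)>A(v)$, and $M$ has multiplicity less than one on a punctured neighborhood of $w$.

Let $D=(1-\eta)M$ with a small rational $\eta>0$. By \eqref{eq-nonklt}, the point $w$ is an isolated point of the support of $\OO_{\widetilde V}/\JJ(D)$. The divisor $L-D\sim_\Q\eta L$ is nef and big. By Theorem~\ref{thm-nadel}, there is a section of $K_{\widetilde V}+L$ that does not vanish at $w$. This contradicts \eqref{eq-no-sections}.
\end{proof}

Since $r=N-c(G)$, Lemma~\ref{lem-reflection} applies. So $G=\prod\mu_{e_i}$ and $A(v_0)=r$. The variety $Y$ is smooth at $y$, with local parameters $u_i=x_i^{e_i}$, and $v_0$ restricts to the multiplicity at $y$.

\begin{proposition}\label{prop-projective-space}
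We have $Y\simeq\PP^N$ and $L_j\simeq\OO(1)$ for all $j$.
\end{proposition}
\begin{proof}
Suppose that $L_j^N>1$. Compare $h^0(Y,mL_j)$ for large $m$ with the number of conditions imposed by a given multiplicity at the smooth point $y$. This gives an effective $\Q$-divisor $F\sim_\Q L_j$ with $\operatorname{mult}_yF>1$, which contradicts Lemma~\ref{lem-extremal} for $v=v_0$.

Hence $L_j^N=1$. The morphism given by $|L_j|$ is then finite and birational onto a linear space, so it is an isomorphism.
\end{proof}

\begin{proposition}\label{prop-fermat}
If $X$ is Fano, or rationally connected with canonical singularities, then $X$ is a Fermat complete intersection of type $(G,n)$.
\end{proposition}
\begin{proof}
Write $K_V=\pi^*(K_{\PP^N}+\Delta)$ with $\Delta=\sum(1-1/m_R)R$, where $R$ runs over the components of the branch divisor and $m_R$ is the order of the inertia group. The variety $X$ is the preimage of a general linear subspace $\PP^n\subset\PP^N$, so
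\[
K_X=\pi^*(K_{\PP^n}+\Delta|_{\PP^n}).
\]
Under either assumption, $K_X$ is not pseudo-effective. Hence $\deg\Delta<n+1$.

Renumber the parameters so that $e_i=d_i$ for $i\le s$ and $e_i=1$ for $i>s$. Note that $s>c(G)=n\ge1$. Near $y$, the branch divisor consists of the branches $u_i=0$ for $i\le s$. Their inertia groups are distinct, so they lie on distinct components $R_1,\dots,R_s$. Write
\[
\Delta=\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr)R_i+\Delta',
\]
where $y\notin\operatorname{Supp}\Delta'$. As $c(G)=n$, we obtain
\[
\sum_{i=1}^s\Bigl(1-\frac1{d_i}\Bigr)(\deg R_i-1)+\deg\Delta'<1.
\]
All coefficients of $\Delta$ are at least $1/2$. So one of the following holds:
\begin{enumerate}
\item $\Delta'=0$, and at most one $R_i$ is not a hyperplane;
\item all $R_i$ are hyperplanes, and $\Delta'$ is supported on one hyperplane $R_0$.
\end{enumerate}

The first homology of the complement of the branch divisor is generated by the meridians $\gamma_R$, subject to the relation $\sum(\deg R)\gamma_R=0$. The monodromy of $\pi$ sends $\gamma_R$ to a generator $g_R$ of the inertia group, cf. \cite{Pa91}. In case (1), the relation gives $(\deg R_i)g_{R_i}=0$ for every $i$, because $G$ is the direct product of these inertia groups. Since $s\ge2$, some $R_i$ is a hyperplane, and this is a contradiction.

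So case (2) holds. The hyperplanes $R_0,\dots,R_s$ are independent, because $R_1,\dots,R_s$ are transversal at $y$ and $y\notin R_0$. Choose homogeneous coordinates $z_0,\dots,z_N$ with $R_i=\{z_i=0\}$. The meridians of $R_1,\dots,R_s$ form a basis of the first homology, and the kernel of the monodromy is $\bigoplus d_i\Z$. Therefore $V$ is the normalization of $\PP^N$ in the field obtained by adjoining $(z_i/z_0)^{1/d_i}$ for $1\le i\le s$.

Since $n<s$, the projection $(z_0:\dots:z_s)$ maps a general $\PP^n\subset\PP^N$ isomorphically onto a general linear subspace of $\PP^s$. Thus $X$ is the preimage of this subspace under the map
\[
\PP(1,d_s/d_1,\dots,d_s/d_s)\longrightarrow\PP^s,\qquad (x_i)\longmapsto(x_i^{d_i}),
\]
where $d_0=d_s$, and $G$ is the Galois group of this map.
\end{proof}

\section{Proof of main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
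A rationally connected variety has $p_g=0$, so (2) implies (3). By Proposition~\ref{prop-degeneration}, (3) implies (1).

Assume (1). Put $N=\max(s,n+1)$ and $d_i=1$ for $s<i\le N$. Let $m$ be the exponent of $G$. The group $G$ acts diagonally on $V=\PP(1,m/d_1,\dots,m/d_N)$ and fixes the smooth point $(1:0:\dots:0)$. The quotient is $\PP^N$. Let $X$ be the preimage of a general $\PP^n\subset\PP^N$. By Corollary~\ref{cor-ci}, the action on $X$ is faithful and $X$ has a pointed degeneration.

The divisor $K_X$ is the pullback of $K_{\PP^n}+\Delta$, where $\Delta$ is supported on hyperplanes in general position and has coefficients less than one. Moreover,
\[
\deg\Delta\le c(G)+1-\frac1m<n+1.
\]
So $X$ is a klt Fano variety by \cite[Proposition 5.20]{KM98}. Such a variety is rationally connected \cite{Zh06}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ci}]
Assertion (1) follows from Corollary~\ref{cor-ci} and Proposition~\ref{prop-degeneration}. Assertions (2) and (3) are Propositions~\ref{prop-projective-space} and~\ref{prop-fermat}.
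\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-torus}]
Choose a $T$-linearization of $\OO_V(X)$, and write the equation of $X$ as a sum of $T$-eigenvectors $\sigma_0,\dots,\sigma_k$ of distinct weights. The equation is $G$-semi-invariant, so $G$ acts on all the $\sigma_i$ by the same character. Their common zero locus $Z$ is $T$-invariant and lies in $X$.

If $Z\ne\varnothing$, then $Z$ contains a $T$-fixed point by Borel's theorem. Hence $G$ fixes a point of the smooth variety $X$, and $c(G)\le\operatorname{rk}G\le\dim X$.

If $Z=\varnothing$, then $(\sigma_0:\dots:\sigma_k)$ is a $G$-invariant morphism. So $\OO_V(X)$ is the pullback of an ample globally generated line bundle $L_1$ on $V/G$. The preimage $X'$ of a general member of $|L_1|$ is a smooth member of $|X|$, and thus $p_g(X')=p_g(X)=0$. The group $G$ has a fixed point on $V$, again by Borel's theorem. Now apply Theorem~\ref{thm-ci}(1).
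\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-no-forms}]
By \cite{GGWZ26}, there are $m$ and $k$ such that the Davenport constant of $(\Z/m)^k$ exceeds $k(m-1)+1$. This means that there is a sequence $a_1,\dots,a_\ell$ in $(\Z/m)^k$, with $\ell>k(m-1)$, in which no nonempty subsequence has sum zero. By linear algebra this is impossible for $m\le2$, so $m\ge3$.

Let $S\subset\PP^{m-1}$ be the Fermat hypersurface of degree $m$. Its holomorphic forms are spanned by $1$ and a volume form $\omega$. The group $(\Z/m)^{m-1}$ acts faithfully on $S$, and the subgroup $\mu_m$ that scales the first coordinate acts on $\omega$ by the standard character.

Let $H$ be the character group of $\langle a_1,\dots,a_\ell\rangle$. Embed it into $\mu_m^\ell$ by evaluation at the $a_i$. The holomorphic forms on $S^\ell$ are spanned by the forms $\bigwedge_{i\in I}\omega_i$ for $I\subset\{1,\dots,\ell\}$, and $H$ acts on such a form by the character $\sum_{i\in I}a_i$. So there are no $H$-invariant forms of positive degree. Hence an equivariant resolution $X$ of $S^\ell/H$ has no holomorphic forms of positive degree.

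The group $(\Z/m)^{\ell(m-1)}/H$ acts faithfully on $X$. Since $H$ has at most $k$ generators, this group contains $G=(\Z/m)^{\ell(m-1)-k}$. Finally,
\[
c(G)-\dim X=\bigl(\ell(m-1)-k\bigr)\frac{m-1}m-\ell(m-2)=\frac{\ell-k(m-1)}m>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{GGWZ26}
\bibitem[Bl07]{Bl07} J.~Blanc, \emph{Finite abelian subgroups of the Cremona group of the plane}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 21--26.
\bibitem[GGWZ26]{GGWZ26} W.~Gao, A.~Geroldinger, G.~Wang, X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.
\bibitem[Ko95]{Ko95} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.
\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[KZ24]{KZ24} J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, preprint, 2024.
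\bibitem[La04]{La04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Lo24]{Lo24} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds I: groups of product type}, preprint, 2024.
\bibitem[Lo26]{Lo26} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: classification}, arXiv:2611.28885.
\bibitem[LPZ25]{LPZ25} K.~Loginov, A.~Pinardin, Z.~Zhang, \emph{Finite abelian groups acting on rationally connected threefolds II: groups of K3 type}, arXiv:2509.02531.
\bibitem[Pa91]{Pa91} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.
\bibitem[St77]{St77} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.
\bibitem[Zh06]{Zh06} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.
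\end{thebibliography}

\end{document}
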